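\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Influences in Mixing Measures by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koehler, Lifshitz, Minzer and Mossel extended the influence theorems of Talagrand and of Kahn, Kalai and Linial (KKL) to bounded degree Markov random fields that satisfy a log-Sobolev inequality. Their proof combines hypercontractivity with estimates on an infinite series of iterated commutators.

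We give a one-page proof that uses only the log-Sobolev inequality, Cauchy--Schwarz, and the fact that updates at non-adjacent sites commute. The resulting constant is linear in the degree and does not depend on the alphabet size or on a bound for the marginals.

We also correct the dependence on the log-Sobolev constant $\rho$. The original Talagrand inequality is printed with a factor $\rho^{-1}$, but its proof gives $\rho^{-2}$, as does ours. An Ising model on a tree shows that the inequality with $\rho^{-1}$ is false.
\end{abstract}

\section{Introduction}
Kahn, Kalai and Linial~\cite{KKL} showed that a balanced Boolean function of $n$ uniform bits has a variable of influence $\Omega(\log n/n)$. Talagrand~\cite{Tal} strengthened this to a variance inequality for real functions. Koehler, Lifshitz, Minzer and Mossel~\cite{KLMM} carried both theorems over to spin systems on bounded degree graphs, where the coordinates are dependent and no Fourier basis is available.

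Their proof, like the recent one of Chen, Chen and Zhang~\cite{CCZ} for weakly dependent measures, follows the semigroup method of Cordero-Erausquin and Ledoux~\cite{CL}. This method needs:
\begin{itemize}
\item a way to move a partial derivative past the semigroup, and
\item hypercontractivity, followed by interpolation of $L^p$ norms and integration over time.
\end{itemize}
For dependent coordinates the first step is the hard one, because in any positive time the dynamics links each site to sites arbitrarily far away.

Our contribution is a proof that needs neither step. We solve the Poisson equation $-Lu=f-\E f$ for the Glauber generator $L$, and write the variance of $f$ as a pairing between the derivatives of $f$ and those of $u$. The log-Sobolev inequality bounds this pairing in terms of the second derivatives of $u$. These are controlled by expanding the square $\|Lu\|_2^2$, a computation that involves only two sites at a time.

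\section{Definitions and Main Results}
We keep the notation of~\cite{KLMM}; all references to its statements are to the arXiv version of July 2023. The standard facts about log-Sobolev inequalities that we use can be found in~\cite{DSC}.

\paragraph{Glauber dynamics.}
Fix a finite set $\Sigma$ of size $q$ and a probability measure $\nu$ of full support on $\Sigma^n$, and let $X\sim\nu$. Expectations, norms $\|\cdot\|_p$ and the inner product $\ip{\cdot}{\cdot}$ are taken with respect to $\nu$. Write $X_{-i}$ for the coordinates other than $i$, and set
\[ P_if=\E[f(X)\mid X_{-i}],\qquad L_i=P_i-I,\qquad L=\sum_i L_i,\qquad H_t=e^{tL}. \]
Both $P_i$ and $-L_i$ are orthogonal projections in $L^2(\nu)$, and $\E L_if=0$. The Dirichlet form is
\[ \cE(f,g)=\ip{f}{-Lg}=\sum_i\ip{L_if}{L_ig},\qquad \cE(f)=\cE(f,f). \]

\paragraph{Log-Sobolev inequality.}
The log-Sobolev inequality with constant $\rho>0$ states that
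\begin{equation}\label{eq:lsi}
\rho\,\Ent[h^2]\le 2\,\cE(h)\qquad\text{for all } h:\Sigma^n\to\mathbb R,
\end{equation}
where $\Ent[g]=\E[g\log g]-\E g\log\E g$. Since $\cE(|h|)\le\cE(h)$, it is equivalent to require this only for $h\ge0$. The spectral gap $\lambda$ is the least eigenvalue of $-L$ on functions of mean zero, so that $\lambda\Var(h)\le\cE(h)$. Applying \eqref{eq:lsi} to $1+\delta h$ and letting $\delta\to0$ gives $\lambda\ge\rho$.

\paragraph{Markov property.}
The measure $\nu$ is a Markov random field on a graph $G$ with vertex set $[n]$ if, for each $i$, the law of $X_i$ given $X_{-i}$ depends only on the spins at the neighbors of $i$. If $i\ne j$ are not adjacent, then $X_i$ and $X_j$ are independent given the other $n-2$ coordinates. Hence
\begin{equation}\label{eq:commute}
P_iP_j=P_jP_i\qquad\text{for non-adjacent } i\neq j,
\end{equation}
both sides being the conditional expectation given those $n-2$ coordinates.

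\paragraph{Other notation.}
The terms of Talagrand's inequality are abbreviated by
\[ \Phi(g)=\frac{\|g\|_2^2}{1+\log(\|g\|_2/\|g\|_1)},\qquad \Phi(0)=0. \]
We call $\nu$ \emph{$b$-bounded} if $\nu(x)\le b\,\nu(y)$ whenever $x$ and $y$ differ in one coordinate.

\begin{definition}
Let $f:\Sigma^n\to\{0,1\}$. Coordinate $i$ is \emph{pivotal} at $x$ if the value $f(x)$ can be changed by changing $x_i$ alone. The \emph{influence} $I_i(f)$ is the probability that $i$ is pivotal at $X$.
\end{definition}

\subsection{Main Results}
We work under the hypotheses of~\cite{KLMM}, except that we do not need $b$-boundedness.

\begin{assumption}\label{ass}
The measure $\nu$ has the following two properties.
\begin{enumerate}
\item It satisfies \eqref{eq:lsi} with a constant $\rho\in(0,1]$.
\item It is a Markov random field on a graph whose degrees are at most $\Delta$.
\end{enumerate}
\end{assumption}

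\begin{theorem}[Talagrand inequality]\label{thm:tal}
Under Assumption~\ref{ass}, every $f:\Sigma^n\to\mathbb R$ satisfies
\begin{equation}\label{eq:main}
\Var(f)\le K\sum_{j}\frac{\|L_jf\|_2^2}{1+\log(\|L_jf\|_2/\|L_jf\|_1)},
\qquad K=\frac9\rho\Big(1+\frac{2\Delta}{\lambda}\Big)\le\frac{9(1+2\Delta)}{\rho^2}.
\end{equation}
\end{theorem}

\begin{theorem}[KKL inequality]\label{thm:kkl}
Under Assumption~\ref{ass}, every $f:\Sigma^n\to\{0,1\}$ satisfies
\[ \max_j I_j(f)\ge\frac{\rho^2}{36(1+2\Delta)}\,\Var(f)\,\frac{\log n}{n}. \]
\end{theorem}

Theorem~\ref{thm:kkl} contains \cite[Theorem 2.3]{KLMM}, and it can replace that theorem in the construction of voting coalitions given there.

\subsection{Dependence on the log-Sobolev constant}
For $b$-bounded measures (and, implicitly, $\Delta\ge1$), Theorem 2.2 of~\cite{KLMM} states the inequality in \eqref{eq:main} with the constant $Cq^4b^4\Delta^2/\rho$, where $C$ is absolute. A factor $1/\rho$ is dropped in the last line of its proof. That proof starts from \cite[Theorem 3.1]{KLMM}, which reads
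\begin{equation}\label{eq:klmm}
\Var(f)\le\frac{c'q^2b^2}{1-e^{-\rho T}}\int_0^T\sum_j\|L_jf\|_{1+e^{-2\rho t}}^2\,dt
\qquad\text{for } 0<T\le \frac{c}{q^2b^2\Delta^2}.
\end{equation}
At the largest allowed $T$ the prefactor is already of order $q^4b^4\Delta^2/\rho$, and the integral is then bounded by $(4/\rho)\sum_j\Phi(L_jf)$. The constant actually proved is therefore $Cq^4b^4\Delta^2/\rho^2$.

Theorem~\ref{thm:tal} improves this to $27\Delta/\rho^2$, and it gives the printed constant whenever $\lambda\ge1/(q^4b^4\Delta)$. We do not prove the printed constant in general, because that statement is false.

\begin{proposition}[proved in Section~\ref{sec:example}]\label{prop:example}
There is a sequence of $b$-bounded measures satisfying Assumption~\ref{ass}, with $q=2$, $\Delta=4$, $b=107^4$ and $\rho\to0$, each carrying a function $\varphi$ such that
\[ \Var(\varphi)=1\qquad\text{and}\qquad\sum_j\Phi(L_j\varphi)=O\Big(\frac{\rho}{\log(1/\rho)}\Big). \]
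\end{proposition}

For these $q,b,\Delta$, we leave open the true order of the best constant between $\rho^{-1}\log(1/\rho)$ and $\rho^{-2}$. The correction does not affect the KKL and coalition theorems of~\cite{KLMM}. Nor does it affect \eqref{eq:klmm}, which we recover in a stronger form in Section~\ref{sec:integrated}.

\subsection{Comparison to Earlier Proofs}
The proof in~\cite{KLMM} expands $H_t^{-1}L_iH_t$ into iterated commutators, counts the nonzero terms, and bounds each in $L^p$ by a change of measure, which brings in $b$ and $q$. Lemma~\ref{lem:bochner} replaces that analysis. Lemma~\ref{lem:dual} replaces hypercontractivity, interpolation and the time integral.

Chen, Chen and Zhang~\cite{CCZ} derive gradient estimates for a suitably chosen semigroup from discrete curvature bounds, and then apply the hypercontractive argument of~\cite{CL}. They allow unbounded degrees under a Dobrushin-type condition and prove further isoperimetric inequalities, neither of which we address. Our proof needs no pointwise curvature bound or gradient estimate.

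The ideas we combine have well-known precedents.
\begin{enumerate}
\item Bounding a variance through the Poisson equation and Bochner's formula is H\"ormander's $L^2$ method; see~\cite{HS,BC}. Our closest model is the bound $\Var(f)\le\sum_i\|\partial_if\|_{H^{-1}}^2$ of Barthe and Klartag~\cite{BK} for log-concave measures and centered derivatives.
\item Expanding the square of a sum of local operators is a standard route to spectral gaps~\cite{Knabe,BCDP}; see~\cite{Wang} for a recent use with Glauber dynamics. For that purpose the nonnegative terms from commuting pairs can be discarded. Here they are the quantity we need to bound.
\item Lemma~\ref{lem:dual} is an elementary form of the duality between the Orlicz spaces $L^2\log L$ and $L^2/\log L$, the second of which appears in~\cite{Tal}. For the link between Talagrand's inequality and the log-Sobolev inequality in Gaussian space, see~\cite{BH}. On the discrete cube, other proofs of influence inequalities from the log-Sobolev inequality use martingales~\cite{FS,Ros} or random restrictions~\cite{KKKMS}.
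\end{enumerate}

\section{Proof of Main Results}
Sections~\ref{sec:bochner} and~\ref{sec:tal} contain the whole proof of Theorems~\ref{thm:tal} and~\ref{thm:kkl}. Section~\ref{sec:integrated} is a supplement and is not needed for them.

\subsection{Main functional inequality}\label{sec:bochner}
The Markov property enters only through the following Bochner-type inequality.

\begin{lemma}\label{lem:bochner}
Under Assumption~\ref{ass}, every $u:\Sigma^n\to\mathbb R$ satisfies
\[ \sum_i\cE(L_iu)\le\|Lu\|_2^2+2\Delta\,\cE(u). \]
\end{lemma}
\begin{proof}
By the definitions of $\cE$ and $L$,
\[ \sum_i\cE(L_iu)-\|Lu\|_2^2=\sum_{i,j}\Big(\|L_jL_iu\|_2^2-\ip{L_ju}{L_iu}\Big). \]
If $i$ and $j$ are equal or non-adjacent, the orthogonal projections $-L_i$ and $-L_j$ commute by \eqref{eq:commute}. Their product $L_jL_i$ is then an orthogonal projection, so
\[ \|L_jL_iu\|_2^2=\ip{u}{L_jL_iu}=\ip{L_ju}{L_iu} \]
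and the $(i,j)$ term vanishes. If $i$ and $j$ are adjacent, the term is at most
\[ \|L_iu\|_2^2+\|L_ju\|_2\|L_iu\|_2\le\tfrac32\|L_iu\|_2^2+\tfrac12\|L_ju\|_2^2. \]
The sum of these bounds over ordered adjacent pairs is at most $2\Delta\,\cE(u)$.
\end{proof}

\subsection{Talagrand and KKL Inequalities}\label{sec:tal}
The logarithmic gain comes from a single truncation.

\begin{lemma}\label{lem:dual}
Assume \eqref{eq:lsi}. For all $g,h:\Sigma^n\to\mathbb R$ with $\E h=0$,
\[ |\ip gh|\le3\sqrt{\Phi(g)\,\cE(h)/\rho}. \]
\end{lemma}
\begin{proof}
By homogeneity we may assume $\|g\|_2=\|h\|_2=1$. Put $r=1/\|g\|_1\ge1$ and $A=\cE(h)/\rho$. Then $A\ge1$ because $\lambda\ge\rho$, and $\E[h^2\log h^2]\le2A$ by \eqref{eq:lsi}. Since $s\log s\ge-1$ for $s\ge0$,
\[ (1+\log r)\,\E[h^2\bone_{h^2>r}]\le1+\E[h^2\log(h^2)\bone_{h^2>r}]\le2+2A\le4A. \]
Splitting $\ip gh$ according to whether $h^2\le r$, we get
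\[ |\ip gh|\le\sqrt r\,\|g\|_1+\|g\|_2\,\|h\bone_{h^2>r}\|_2
\le\frac1{\sqrt r}+2\sqrt{\frac{A}{1+\log r}}\le3\sqrt{\frac A{1+\log r}}, \]
where the last step uses $r\ge1+\log r$ and $A\ge1$. Finally, $\Phi(g)=1/(1+\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tal}]
Let $V=\Var(f)$, which we may assume is positive. On functions of mean zero the eigenvalues of $-L$ are at least $\lambda>0$. So there is a function $u$ of mean zero with $-Lu=f-\E f$, and it satisfies $\|Lu\|_2^2=V$ and $\cE(u)\le V/\lambda$. Lemma~\ref{lem:bochner} gives
\[ \sum_j\cE(L_ju)\le\Big(1+\frac{2\Delta}\lambda\Big)V. \]
Each $L_ju$ has mean zero, so by Lemma~\ref{lem:dual} and Cauchy--Schwarz,
\[ V=\ip f{-Lu}=\sum_j\ip{L_jf}{L_ju}
\le\frac3{\sqrt\rho}\Big(\sum_j\Phi(L_jf)\Big)^{1/2}\Big(\sum_j\cE(L_ju)\Big)^{1/2}
\le\Big(KV\sum_j\Phi(L_jf)\Big)^{1/2}. \]
Square and divide by $V$. The upper bound on $K$ follows from $\lambda\ge\rho$ and $\rho\le1$.
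\end{proof}

The passage to KKL is the usual one~\cite{Tal,CL}.

\begin{proof}[Proof of Theorem~\ref{thm:kkl}]
Let $M=\max_jI_j(f)$. The claim is trivial if $n=1$, and also if $M>n^{-1/2}$, since $n^{-1/2}\ge(\log n)/n$. So let $n\ge2$ and $M\le n^{-1/2}$. The function $L_jf$ is bounded by $1$ in absolute value and vanishes where $j$ is not pivotal. Hence
\[ \|L_jf\|_2^2\le I_j(f)\le M,\qquad \|L_jf\|_1\le\sqrt M\,\|L_jf\|_2\le n^{-1/4}\|L_jf\|_2. \]
It follows that $\Phi(L_jf)\le4M/\log n$, and Theorem~\ref{thm:tal} gives $\Var(f)\le4KnM/\log n$.
\end{proof}

\subsection{The time-integrated inequality}\label{sec:integrated}
The same duality, with a resolvent in place of $(-L)^{-1}$, recovers \eqref{eq:klmm} without the factor $q^2b^2$. Only here do we use Gross's theorem \cite[Theorem 3.5]{DSC}, by which \eqref{eq:lsi} implies $\|H_tg\|_2\le\|g\|_{1+e^{-2\rho t}}$ for all $g$ and all $t\geq 0$.

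\begin{proposition}
Under Assumption~\ref{ass}, for every $f:\Sigma^n\to\mathbb R$ and every $T>0$,
\[ \Var(f)\le\frac{4(1+\Delta T)}{1-e^{-\rho T}}\int_0^T\sum_j\|L_jf\|_{1+e^{-2\rho t}}^2\,dt. \]
\end{proposition}
\begin{proof}
Let $s=T^{-1}+2\Delta$, $u=(sI-L)^{-1}f$ and $Q=\cE(f,u)$. Let $B$ be the positive definite operator $T^{-1}I-L$. By Lemma~\ref{lem:bochner},
\[ \sum_j\ip{L_ju}{BL_ju}\le s\,\cE(u)+\|Lu\|_2^2=Q. \]
Applying Cauchy--Schwarz to $Q=\sum_j\ip{B^{-1/2}L_jf}{B^{1/2}L_ju}$ therefore gives the first inequality in
\[ Q\le\sum_j\ip{L_jf}{B^{-1}L_jf}\le2\int_0^T\sum_j\|H_tL_jf\|_2^2\,dt. \]
The second follows by diagonalizing $-L$, because $(T^{-1}+a)^{-1}\le2\int_0^Te^{-2at}\,dt$ for $a\ge0$; this scalar bound is a consequence of $1-e^{-x}\ge x/(1+x)$ for $x\geq0$. Diagonalizing also gives
\[ Q=\ip f{-L(sI-L)^{-1}f}\ge\frac{\rho}{\rho+s}\Var(f). \]
Since $1-e^{-\rho T}\le\min(1,\rho T)$, we have $2(\rho+s)/\rho\le4(1+\Delta T)/(1-e^{-\rho T})$. Gross's theorem finishes the proof.
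\end{proof}

\section{An example}\label{sec:example}
We now prove Proposition~\ref{prop:example}. We look for a measure whose log-Sobolev constant is comparable to its spectral gap, and whose slowest eigenfunction has derivatives much smaller in $L^1$ than in $L^2$.

\paragraph{The Ising model on a ternary tree.}
Let $\eps=1/108$. On the complete ternary tree of height $k$, give the root $o$ the spin $+1$ with probability $1-\eps$ and $-1$ otherwise. Every other vertex independently copies the spin of its parent with probability $1-\eps$ and takes the opposite spin otherwise. The resulting law is
\[ \nu_k(x)\propto\exp\Big(\beta x_o+\beta\sum_{\text{edges }\{v,w\}}x_vx_w\Big),\qquad e^{2\beta}=107. \]
It is a $107^4$-bounded Markov random field with degrees at most $4$ and $n\le3^{k+1}$ sites. Given $X_o$, the three subtrees below the root are independent, and each is distributed as $X_o$ times a sample from $\nu_{k-1}$. Let $\lambda_k$ be the spectral gap of $\nu_k$ and $\rho_k>0$ its best log-Sobolev constant.

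\paragraph{The spectral gap is small.}
As in Berger, Kenyon, Mossel and Peres~\cite{BKMP}, we test with recursive majority. Put $m_v=X_v$ at each leaf, and at any other vertex let $m_v$ be the majority of the values of $m$ at its children. Let $p_k=\nu_k(m_o=-1)$, so $p_0=\eps$. Given $X_o$, the probability that $m_o\ne X_o$ is at most $3p_{k-1}^2$. Thus
\[ \eps(1-3p_{k-1}^2)\le p_k\le\eps+3p_{k-1}^2, \]
and $\eps/2\le p_k\le2\eps$ by induction. In particular $f=\bone_{m_o=-1}$ has variance at least $\eps/4$.

The function $f$ depends only on the leaves. If a leaf is pivotal, then at each of its $k$ proper ancestors $w$ the two children off the path to that leaf have different values of $m$, so one of these values differs from $X_w$. Given the spins on the path, these $k$ events are independent and each has probability at most $4\eps$. Hence $\cE(f)\le\sum_vI_v(f)\le3^k(4\eps)^k=9^{-k}$, and
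\begin{equation}\label{eq:gap}
\lambda_k\le432\cdot9^{-k},\qquad\text{so that}\qquad n\le63\,\lambda_k^{-1/2}.
\end{equation}

\paragraph{The log-Sobolev constant is comparable to the gap.}
We use a recursion of the kind introduced by Martinelli, Sinclair and Weitz~\cite{MSW}. For $g\ge0$ let $\bar g=\E[g^2\mid X_o]^{1/2}$. Then
\[ \Ent[g^2]=\E\,\Ent[g^2\mid X_o]+\Ent[\bar g^2]\le\frac2{\rho_{k-1}}\cE(g)+\frac2{\rho_0}\Var(\bar g). \]
For the first term we applied tensorization to the three subtrees: a product of measures satisfying \eqref{eq:lsi} with a common constant satisfies it with that constant. For the second we applied \eqref{eq:lsi} to the law $\nu_0$ of $X_o$, whose Dirichlet form is the variance.

Since $\E\bar g^2=\E g^2$ and $\E\bar g\ge\E g\ge0$, we have $\Var(\bar g)\le\Var(g)\le\cE(g)/\lambda_k$. Therefore $1/\rho_k\le1/\rho_{k-1}+1/(\rho_0\lambda_k)$. As $\lambda_0=1$, this gives
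\[ \frac1{\rho_k}\le\frac1{\rho_0}\sum_{i=0}^k\frac1{\lambda_i}. \]
By \eqref{eq:gap}, $2^{-k}/\lambda_k\to\infty$. So there are infinitely many $k$ such that $2^{-i}/\lambda_i\le2^{-k}/\lambda_k$ for all $i\le k$. For these $k$ the sum is at most $2/\lambda_k$, and
\begin{equation}\label{eq:comparable}
\tfrac12\rho_0\lambda_k\le\rho_k\le\lambda_k.
\end{equation}

\paragraph{The eigenfunction.}
Fix a large $k$ satisfying \eqref{eq:comparable}, and write $\lambda=\lambda_k<1$. There is an increasing function $\varphi$ with $-L\varphi=\lambda\varphi$, $\E\varphi=0$ and $\|\varphi\|_2=1$. We recall the standard argument (see Nacu~\cite{Nacu}). The conditional probability of a $+1$ at $v$ is increasing in the other spins, so each $P_v$ preserves increasing functions. Hence so does $H_t=e^{-nt}\exp(t\sum_vP_v)$. Increasing functions span all functions, so some increasing $g$ of mean zero has a nonzero projection onto the $\lambda$-eigenspace of $-L$. This projection equals $\lim_{t\to\infty}e^{\lambda t}H_tg$ and is therefore increasing. Normalize it to get $\varphi$.

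Because $\varphi$ is increasing, $|L_v\varphi|=-x_vL_v\varphi$, where $x_v$ denotes the coordinate function. Also $L_vx_v=Lx_v$. By self-adjointness,
\[ \|L_v\varphi\|_1=-\ip{L_vx_v}\varphi=\ip{x_v}{-L\varphi}=\lambda\ip{x_v}\varphi\le\lambda,
\qquad\text{while}\qquad\sum_v\|L_v\varphi\|_2^2=\lambda. \]
A site with $\|L_v\varphi\|_2\le\lambda^{7/8}$ has $\Phi(L_v\varphi)\le\lambda^{7/4}$. Every other site has $\|L_v\varphi\|_2/\|L_v\varphi\|_1\ge\lambda^{-1/8}$. With \eqref{eq:gap}, this yields
\[ \sum_v\Phi(L_v\varphi)\le n\lambda^{7/4}+\frac{8\lambda}{\log(1/\lambda)}\le63\,\lambda^{5/4}+\frac{8\lambda}{\log(1/\lambda)}. \]
By \eqref{eq:comparable} the right side is $O(\rho_k/\log(1/\rho_k))$, and $\rho_k\to0$ by \eqref{eq:gap}. This proves Proposition~\ref{prop:example}. \qed

\begin{thebibliography}{99}
\small

\bibitem{BC} F.~Barthe and D.~Cordero-Erausquin. Invariances in variance estimates. \emph{Proc. London Math. Soc.} 106, 2013. arXiv:1106.5985.

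\bibitem{BK} F.~Barthe and B.~Klartag. Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823, 2019.

\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131:311--340, 2005.

\bibitem{BH} S.~G. Bobkov and C.~Houdr\'e. A converse Gaussian Poincar\'e-type inequality for convex functions. \emph{Statist. Probab. Lett.} 44:281--290, 1999.

\bibitem{BCDP} A.-S. Boudou, P.~Caputo, P.~Dai Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.

\bibitem{CCZ} Z.~Chen, Z.~Chen and X.~Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687, 2026.

\bibitem{CL} D.~Cordero-Erausquin and M.~Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, 2012. arXiv:1105.4533.

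\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6:695--750, 1996.

\bibitem{FS} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74, 1994.

\bibitem{KKL} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, 68--80, 1988.

\bibitem{KKKMS} E.~Kelman, S.~Khot, G.~Kindler, D.~Minzer and M.~Safra. Theorems of KKL, Friedgut, and Talagrand via random restrictions and log-Sobolev inequality. ECCC report TR20-009, 2020.

\bibitem{Knabe} S.~Knabe. Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets. \emph{J. Stat. Phys.} 52, 1988.

\bibitem{KLMM} F.~Koehler, N.~Lifshitz, D.~Minzer and E.~Mossel. Influences in mixing measures. arXiv:2307.07625, 2023. Conference version in \emph{Proc. 56th STOC}, 2024.

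\bibitem{MSW} F.~Martinelli, A.~Sinclair and D.~Weitz. Glauber dynamics on trees: boundary conditions and mixing time. \emph{Comm. Math. Phys.} 250, 2004. arXiv:math/0307336.

\bibitem{Nacu} \c{S}.~Nacu. Glauber dynamics on the cycle is monotone. \emph{Probab. Theory Related Fields} 127, 2003.

\bibitem{Ros} R.~Rossignol. Threshold for monotone symmetric properties through a logarithmic Sobolev inequality. \emph{Ann. Probab.} 34, 2006.

\bibitem{Tal} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22:1576--1587, 1994.

\bibitem{Wang} S.~Wang. Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159, 2026.

\end{thebibliography}
\end{document}
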